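\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{req}{Remark}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A Short Proof of the Dynamical Upper Bound\\
for Sturmian Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marin stated an upper bound for the transport exponent $\alpha_u^+$ of a
Sturmian Schr\"odinger operator with coupling $V>20$, when the continued
fraction denominators of the frequency grow at most exponentially. We give a
short and elementary proof, based on the determinant of a $2\times2$ Gram
matrix of solutions. This determinant is multiplied by at least $V^2+4$ every
two steps of the continued fraction expansion, at every complex energy, and it
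controls the decay of the resolvent directly. Nothing about the structure of
the spectrum is needed. The proof works for all $V>0$ and replaces Marin's
constant $(V-8)/3$ by $\sqrt{V^2+4}$.
\end{abstract}

\section{Introduction}

Let $H$ be a Schr\"odinger operator on $\ell^2(\Z)$. A wavepacket $\psi$ which
starts at one site evolves as $e^{-itH}\psi$, and transport exponents measure
the power of $t$ at which it spreads. For Sturmian potentials, the usual models
of one-dimensional quasicrystals, these exponents are expected to lie strictly
between the localized value $0$ and the ballistic value $1$.

Lower bounds on the spreading can be drawn from continuity properties of
spectral measures \cite{Gua,Last}. Upper bounds came later. Killip, Kiselev and
Last \cite{KKL} bounded the slow part of the wavepacket for the Fibonacci
Hamiltonian, and Damanik \cite{Dam} extended their result to almost every
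frequency. Damanik and Tcheremchantsev \cite{DT} bounded the whole wavepacket in
the Fibonacci case, for $V>8$, by combining the Parseval formula with lower
bounds on transfer matrices at complex energies.

Marin \cite{Mar} carried this method over to Sturmian potentials. The argument
uses Raymond's coding of the bands of the periodic approximants \cite{Ray}, the
band length estimates of Liu and Wen \cite{LW}, the Koebe distortion theorem,
an escape lemma for the trace map, and the general criterion of \cite{DT}.
Damanik, Gorodetski, Liu and Qu \cite{DGLQ} pointed out several gaps in
\cite{Mar}. They corrected the escape lemma and, along the same route, bounded
the transport exponent in terms of the longest band of each level. For almost
every frequency their large coupling asymptotic bound is finer than Marin's, and
Cao \cite{Cao} has recently shown that it is sharp. We do not recover these
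finer asymptotics.

The purpose of this paper is to prove the main theorem of \cite{Mar} without
any of the five tools just listed. To a finite word $w$ we attach the
determinant $\Delta(w)$ of the Gram matrix of two solutions along $w$. For any
word $U$ of at least two letters, a word containing both $U01U$ and $U10U$ has
determinant at least $(V^2+4)\Delta(U)$, and Sturmian words contain such pairs
at every scale. On the other hand, once $\Delta(w)\geq T^2$, the $\ell^2$ tail
of the resolvent at energy $E+i/T$ is divided by at least $3$ at each occurrence
of $w$. Both facts hold for all energies, so the spectrum never has to be
located.

Several ingredients are known. The Gram determinant, and its comparison with
$(\im z)^{-2}$, come from the subordinacy theory of Jitomirskaya and Last
\cite{JL}, in the form given in \cite{KKL} and by Avila and Jitomirskaya
\cite{AJ}. Our Lemma \ref{tail} is a variant of Weyl's disk computation. The
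commutator trace $V^2+2$ is the invariant of the trace map \cite{Suto,BIST}.
Cutting the potential into standard words is the method of Damanik and Lenz
\cite{DL}, and repetitions of these words were used in \cite{DKL} to make the
norms of solutions grow. The Parseval formula is used as in \cite{KKL,DT}. What
appears to be new is the inequality of Lemma \ref{growth} and its use in place
of the band analysis.

Section 2 describes the model and states the results. Section 3 contains the
proof.

\section{Model and Statements}

Let $V>0$ and let $\beta=[0,a_1,a_2,\dots]$ be an irrational number in $(0,1)$.
We consider the operator
\begin{equation}\label{defH}
[H_\beta\psi](n)=\psi(n+1)+\psi(n-1)+Vv(n)\psi(n)
\end{equation}
on $\ell^2(\Z)$, where
$v(n)=\lfloor(n+1)\beta\rfloor-\lfloor n\beta\rfloor\in\{0,1\}$. The
denominators of the convergents of $\beta$ are given by
$$
q_{-1}=0,\qquad q_0=1,\qquad q_{k+1}=a_{k+1}q_k+q_{k-1}.
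$$
The time averaged outside probabilities are
$$
P(N,T)=\sum_{|n|>N}a(n,T),\qquad
a(n,T)=\frac2T\int_0^\infty e^{-2t/T}
|\langle e^{-itH_\beta}\delta_1,\delta_n\rangle|^2\,dt.
$$
By unitarity, $\sum_n a(n,T)=1$. As in \cite{Mar}, the speed of the fastest part
of the wavepacket is measured by
$$
\alpha_u^+=\sup\{\alpha\geq0:S^+(\alpha)<\infty\},\qquad
S^+(\alpha)=-\limsup_{T\to\infty}\frac{\log P(T^\alpha-2,T)}{\log T}.
$$

\begin{Th}\label{main}
Let $V>0$ and suppose that $D=\limsup_k\frac{\log q_k}{k}$ is finite. Then
$$
\alpha_u^+\leq\frac{4D}{\log(V^2+4)}.
$$
If no $a_k$ is equal to $1$, then
$$
\alpha_u^+\leq\frac{2D}{\log(V^2+4)}.
$$
\end{Th}

This contains the main theorem of \cite{Mar}:

\begin{Cor}[Theorem 1 of \cite{Mar}]
If $V>20$ and $D$ is finite, then
$\alpha_u^+\leq 2D/\log\left(\frac{V-8}{3}\right)$. If moreover no $a_k$ is
equal to $1$, then $\alpha_u^+\leq D/\log\left(\frac{V-8}{3}\right)$.
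\end{Cor}

\begin{proof}
For $V>20$ we have $\log(V^2+4)>2\log\left(\frac{V-8}{3}\right)>0$.
\end{proof}

\begin{req}
By the Khintchin--L\'evy theorem, $D=\pi^2/(12\log2)$ for almost every $\beta$.
For $\beta=[0,a,a,\dots]$ one has $D=\log(a+\beta)$, and the bounds of Theorem
\ref{main} are then asymptotically exact as $V\to\infty$, both for $a=1$ and
for $a\geq2$, by \cite[Theorem 1.2]{DGLQ}. For the Fibonacci Hamiltonian
($a=1$) they give $\alpha_u^+<1$ as soon as $V\geq1.7$.
\end{req}

\section{Proof of Theorem \ref{main}}

Fix $z\in\C$. For a word $w=w_1\dots w_L$ in the letters $0$ and $1$, of length
$|w|=L$, consider the difference equation
\begin{equation}\label{diffeq}
\psi(n+1)+\psi(n-1)+Vw_n\psi(n)=z\psi(n),\qquad 1\leq n\leq L.
\end{equation}
A solution is determined by $\xi=\binom{\psi(1)}{\psi(0)}\in\C^2$, and
$\binom{\psi(L+1)}{\psi(L)}=M_w\xi$, where
$$
M_w=M_{w_L}\cdots M_{w_1},\qquad
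M_0=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad
M_1=\begin{pmatrix}z-V&-1\\1&0\end{pmatrix}.
$$
All these matrices have determinant $1$. Define the Hermitian matrix
$Q_w\geq0$ and the number $\Delta(w)$ by
$$
\xi^*Q_w\xi=\sum_{n=1}^L|\psi(n)|^2,\qquad \Delta(w)=\det Q_w.
$$
Splitting the sum gives
\begin{equation}\label{concat}
Q_{ww'}=Q_w+M_w^*Q_{w'}M_w.
\end{equation}
The determinant is monotone on positive semidefinite matrices. Hence
\begin{equation}\label{mono}
\Delta(w)\geq\Delta(w')\quad\text{if $w$ contains $w'$ as a block of
consecutive letters.}
\end{equation}
If $|w|=2$, then $Q_w=M_{w_1}^*M_{w_1}$ has determinant $1$. So
$\Delta(w)\geq1$, and $Q_w$ is positive definite, whenever $|w|\geq2$.

The first lemma is the source of the constant $V^2+4$.

\begin{Lem}\label{growth}
For every $z\in\C$ and every word $U$ with $|U|\geq2$,
$$
\max\{\Delta(U01U),\Delta(U10U)\}\geq(V^2+4)\,\Delta(U).
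$$
\end{Lem}

\begin{proof}
Put $R=Q_U^{1/2}$, $A=RM_{U01}R^{-1}$ and $B=RM_{U10}R^{-1}$, so that
$\det A=\det B=1$. Let $\|\cdot\|$ be the Hilbert--Schmidt norm. By
(\ref{concat}),
$$
Q_{U01U}\geq Q_U+M_{U01}^*Q_UM_{U01}=R(I+A^*A)R.
$$
Since $\det(I+A^*A)=1+\tr(A^*A)+\det(A^*A)=2+\|A\|^2$, and likewise for $B$,
$$
\Delta(U01U)\geq(2+\|A\|^2)\Delta(U),\qquad
\Delta(U10U)\geq(2+\|B\|^2)\Delta(U).
$$
Now $M_{U01}=M_1M_0M_U$ and $M_{U10}=M_0M_1M_U$, so $M_U$ cancels in $AB^{-1}$:
$$
\tr(AB^{-1})=\tr\big(M_0^{-1}M_1\cdot M_0M_1^{-1}\big)
=\tr\left[\begin{pmatrix}1&0\\V&1\end{pmatrix}
\begin{pmatrix}1&V\\0&1\end{pmatrix}\right]=V^2+2.
$$
A $2\times2$ matrix of determinant $1$ has the same Hilbert--Schmidt norm as its
inverse. The Cauchy--Schwarz inequality therefore gives
$\|A\|\,\|B\|\geq V^2+2$, and one of $\|A\|^2$, $\|B\|^2$ is at least $V^2+2$.
\end{proof}

We next find such pairs of words in the potential. The standard words of
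$\beta$ are
\begin{equation}\label{words}
W_0=0,\qquad W_1=0^{a_1-1}1,\qquad W_{k+1}=W_k^{a_{k+1}}W_{k-1}\quad(k\geq1).
\end{equation}
The only fact about Sturmian sequences that we quote is the classical one
\cite[Section 2.2]{Lot}: \emph{for $k\geq1$, $W_k=v(1)v(2)\dots v(q_k)$.} For
$k\geq4$, let $U_k$ be the word $W_k$ with its last two letters removed. Since
$q_4\geq5$, we have $|U_k|\geq2$.

\begin{Lem}\label{pairs}
Let $k\geq4$. Then $U_{k+2}$ contains both $U_k01U_k$ and $U_k10U_k$. If
$a_{k+1}\geq2$, so does $U_{k+1}$.
\end{Lem}

\begin{proof}
For every $k\geq1$ there are a word $X$ and letters $x\neq y$ such that
$$
W_{k-1}W_k=Xxy,\qquad W_kW_{k-1}=Xyx.
$$
Indeed $W_0W_1=0^{a_1-1}01$ and $W_1W_0=0^{a_1-1}10$, and the induction step is
$$
W_kW_{k+1}=W_k^{a_{k+1}}(W_kW_{k-1}),\qquad
W_{k+1}W_k=W_k^{a_{k+1}}(W_{k-1}W_k).
$$
Let $k\geq4$. The first identity shows that $W_k=U_kxy$ and $X=W_{k-1}U_k$. By
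the second, $X$ is a prefix of $W_kW_{k-1}$, so it begins with $U_k$. The word
$Y=W_kX=W_kW_{k-1}U_k$ can be written in two ways,
$$
Y=U_k\,xy\,X=W_{k-1}U_k\,yx\,U_k,
$$
so it contains both $U_k01U_k$ and $U_k10U_k$.

By (\ref{words}), $W_{k+2}$ ends with $W_{k+1}W_k$, hence with
$W_kW_{k-1}W_k=Yxy$. So $U_{k+2}$ ends with $Y$. If $a_{k+1}\geq2$, then
$W_{k+1}$ ends with $W_kW_kW_{k-1}=Yyx$, and $U_{k+1}$ ends with $Y$.
\end{proof}

The last lemma turns a large determinant into decay.

\begin{Lem}\label{tail}
Let $\varepsilon=\im z>0$. Let $\psi$ be a square summable sequence with
$$
\psi(n+1)+\psi(n-1)+Vv(n)\psi(n)=z\psi(n)\qquad\text{for all }n\geq2,
$$
and put $\tau(m)=\sum_{n>m}|\psi(n)|^2$. If $w=v(m+1)\dots v(m+L)$ with
$m\geq1$ and $L\geq2$, then
$$
\tau(m)\geq\left(1+2\varepsilon\sqrt{\Delta(w)}\right)\tau(m+L).
$$
\end{Lem}

\begin{proof}
Multiplying the difference equation at the site $n$ by $\overline{\psi(n)}$ and
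taking imaginary parts, we get
\begin{equation}\label{green}
\im\big(\psi(n+1)\overline{\psi(n)}\big)
-\im\big(\psi(n)\overline{\psi(n-1)}\big)=\varepsilon|\psi(n)|^2.
\end{equation}
Let $J=\frac1{2i}\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
This matrix is Hermitian, $\det J=-\frac14$, and
$\xi^*J\xi=\im(\xi_1\overline{\xi_2})$. The identity (\ref{green}) also holds
for every solution of (\ref{diffeq}), and summing it over $1\leq n\leq L$ gives
$$
M_w^*JM_w=J+\varepsilon Q_w.
$$
Thus the quadratic polynomial $t\mapsto\det(J+tQ_w)$, whose leading coefficient
is $\Delta(w)$, equals $-\frac14$ at $t=0$ and at $t=\varepsilon$. That is,
$$
\det(J+tQ_w)=\Delta(w)\,t(t-\varepsilon)-\tfrac14.
$$
Put $\eta=1/\big(2\sqrt{\Delta(w)}\big)$. The right hand side is positive for
all $t\geq\varepsilon+\eta$. As $J+tQ_w$ is positive definite for large $t$, it
remains so down to $t=\varepsilon+\eta$.

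Take $\xi=\binom{\psi(m+1)}{\psi(m)}$. Then $\xi^*Q_w\xi=\tau(m)-\tau(m+L)$,
and summing (\ref{green}) over $n>m$ gives $\xi^*J\xi=-\varepsilon\tau(m)$.
Therefore
$$
0\leq\xi^*\big(J+(\varepsilon+\eta)Q_w\big)\xi
=\eta\,\tau(m)-(\varepsilon+\eta)\,\tau(m+L),
$$
and it remains to divide by $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $s=1$ if no $a_k$ is equal to $1$, and $s=2$ otherwise. By (\ref{mono}) and
Lemmas \ref{growth} and \ref{pairs}, $\Delta(U_{k+s})\geq(V^2+4)\Delta(U_k)$
for all $k\geq4$. Also $\Delta(U_4)\geq1$. Given $T\geq1$, we set
\begin{equation}\label{kT}
k=k(T)=4+s\left\lceil\frac{2\log T}{\log(V^2+4)}\right\rceil,\qquad
q=q_{k+1}.
\end{equation}
Then $\Delta(U_k)\geq T^2$. Both $W_k$ and $W_{k+1}$ begin with $U_k$, so
\begin{equation}\label{big}
\Delta(W_k)\geq T^2\quad\text{and}\quad\Delta(W_{k+1})\geq T^2
\qquad\text{for every }z\in\C.
\end{equation}

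Let $E\in\R$, $z=E+i/T$ and $u_E=(H_\beta-z)^{-1}\delta_1$. This vector solves
the difference equation at every site other than $1$. For $n\geq1$, neither
$n\beta$ nor $(n+1)\beta$ is an integer, so
$$
v(-1-n)=\lceil(n+1)\beta\rceil-\lceil n\beta\rceil=v(n).
$$
Hence Lemma \ref{tail} applies to both $\psi_+(n)=u_E(n)$ and
$\psi_-(n)=u_E(-1-n)$. Denote their tails by $\tau_+$ and $\tau_-$.

Let $N\geq q+1$ and $r=\lfloor(N-1)/q\rfloor$. By (\ref{words}), every $W_j$
with $j\geq k$ is a concatenation of blocks equal to $W_k$ or $W_{k+1}$. So
$v(1)v(2)\dots$ begins with $r$ such blocks, of total length at most $rq$. By
(\ref{big}) and Lemma \ref{tail}, each of them except possibly the first divides
$\tau_\pm$ by at least $3$. Since $N\geq rq+1$, we obtain
$$
\sum_{|n|>N}|u_E(n)|^2\leq\tau_+(rq)+\tau_-(rq)
\leq3^{1-r}\big(\tau_+(1)+\tau_-(1)\big)
\leq3^{1-r}\sum_{n\in\Z}|u_E(n)|^2.
$$
We integrate this over $E\in\R$. The Parseval formula, which is Plancherel's
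theorem applied to
$(H_\beta-z)^{-1}=i\int_0^\infty e^{itz}e^{-itH_\beta}\,dt$, reads
$$
a(n,T)=\frac1{\pi T}\int_\R|u_E(n)|^2\,dE.
$$
As $\sum_n a(n,T)=1$ and $r\geq N/q-2$, it follows that
\begin{equation}\label{final}
P(N,T)\leq3^{1-r}\leq3^{\,3-N/q}.
\end{equation}

Finally, put $\alpha_0=2sD/\log(V^2+4)$. By (\ref{kT}) and the definition of
$D$,
$$
\limsup_{T\to\infty}\frac{\log q_{k(T)+1}}{\log T}\leq\alpha_0.
$$
If $\alpha>\alpha_0$, there is thus $\nu>0$ such that $N=T^\alpha-2$ satisfies
$N/q\geq T^\nu$ for all large $T$. By (\ref{final}),
$P(T^\alpha-2,T)\leq3^{\,3-T^\nu}$ for large $T$, so $S^+(\alpha)=\infty$.
Hence $\alpha_u^+\leq\alpha_0$. The values $s=2$ and $s=1$ give the two bounds
of the theorem.
\end{proof}

\end{document}
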